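# Total variation universality for the real zeros of Kostlan systems

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $P=(P_1,\dots,P_n)$ consist of independent Kostlan polynomials of degree $d$ on $\mathbb R^{k+1}$, so that $\mathbb E P_i(X)P_i(Y)=(X\cdot Y)^d$. Let $M\subset\mathbb{RP}^k$ be an $n$-dimensional submanifold and let $p\in M$.

A *chart* is a local parametrization $\Phi$ of $M$, lifted to $S^k$, with $\Phi(0)=p$, whose metric $g=D\Phi^TD\Phi$ satisfies $g(0)=I$. An example is the *projection chart*
$$\Phi(w)=\frac{(1,w,\psi(w))}{|(1,w,\psi(w))|},\qquad \psi(0)=0,\quad D\psi(0)=0.$$
The components of $F_d(x)=P(\Phi(x/\sqrt d))$ have covariance kernel
$$K_d(x,y)=\big(\Phi(x/\sqrt d)\cdot\Phi(y/\sqrt d)\big)^d.$$
Let $F:\mathbb R^n\to\mathbb R^n$ be the Bargmann–Fock field, whose independent components have kernel $K(x,y)=e^{-|x-y|^2/2}$. Write $\rho_{m,d}$ and $\rho_m$ for the $m$-point densities of the zeros of $F_d$ and $F$.

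### Previous results

Bleher, Homma and Roeder [BHR, Theorem 3] proved a real analogue of the universality theorem of Bleher, Shiffman and Zelditch [BSZ]. For $M$ of class $C^2$, in the projection chart, the pair correlation of the zeros of $F_d$ converges to that of $F$. Their error is $O(d^{-1/2})$, on compact sets away from the diagonal.

Gass and Stecconi [GS] and Ancona and Letendre [AL] showed that $m$-point densities have a universal singularity on the diagonals, up to a bounded factor. This gives finiteness and convergence of all moments of the number of zeros. Ancona, Gass, Letendre and Stecconi [AGLS] obtained cumulant asymptotics and limit theorems for linear statistics. Quantitative couplings of Gaussian fields on growing balls appear in [BM, DNPR]. These make the zero sets close, but not equal.

I know of no earlier total variation rate for these zero processes, on either fixed or growing windows.

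### New results

We show that the two zero sets can be coupled to be exactly equal, with high probability, on a window of polynomially growing size. We also determine the critical exponent.

Let $\mu,\nu$ be the laws of the zero sets of $F_d,F$ in the closed ball $B_R$. Put
$$\mathrm{TV}_R=\sup_{\mathcal A}|\mu(\mathcal A)-\nu(\mathcal A)|,\qquad \mathsf h_R^2=\int(\sqrt{d\mu}-\sqrt{d\nu})^2 .$$
Then $\mathsf h_R^2/2\le \mathrm{TV}_R\le \mathsf h_R$. Under an optimal coupling the zero sets coincide with probability $1-\mathrm{TV}_R$.

**Theorem 1.** Let $2\le R\le c_0\sqrt d$. The positive constants $c_0,c,C,R_0$ depend only on the chart.

**(a)** If $\Phi$ is smooth and $g(w)=I+O(|w|^2)$, as in the projection chart or in normal coordinates, then
$$\mathrm{TV}_R\le \mathsf h_R\le C\,\frac{(R\sqrt{\log R})^{(n+4)/2}}{d}.$$

**(b)** If $\Phi$ is smooth and $g(w)-I$ is not $O(|w|^3)$, then for $R\ge R_0$,
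$$\mathsf h_R\ge c\min\Big(1,\frac{R^{(n+4)/2}}d\Big),\qquad \mathrm{TV}_R\ge1-\frac{Cd^2}{R^{n+4}}.$$

**(c)** If $\Phi$ is real analytic and $g\equiv I$, then $\mathsf h_R\le CR^{n/2}(\log R)^{2+n/4}/d$.

**(d)** If $\Phi$ is only $C^1$, then $\mathrm{TV}_R\to0$ for every fixed $R$. If $\Phi$ is $C^2$, then $\mathrm{TV}_R\le Cd^{-c}$ for $R\le d^c$.

When (a) and (b) both apply, the entire zero process is universal for $R=o(d^{2/(n+4)}/\sqrt{\log d})$, and the two laws are asymptotically singular for $R\gg d^{2/(n+4)}$. I do not know whether the logarithm can be removed.

The hypothesis of (b) holds in the projection chart of $\mathbb{RP}^n$. It holds in *every* smooth chart if the Riemann tensor of $M$ is nonzero at $p$, so the threshold is then intrinsic.

Part (c) reaches macroscopic windows when $n\le3$. For example, the rescaled real roots of a Kostlan polynomial in a small fixed arc can be coupled to equal the Bargmann–Fock zeros with probability at least $1-d^{-3/4+o(1)}$.

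The second theorem strengthens [BHR, Theorem 3] under its original hypotheses.

**Theorem 2.** Let $M$ be $C^2$, and use the projection chart.

**(a)** For every $m$, we have $\rho_{m,d}/\rho_m=1+O(1/d)$ uniformly on compact sets of tuples of distinct points. If $M$ is also $C^m$, which is automatic for $m=2$, this holds uniformly over all tuples of distinct points in a bounded set, however close together.

**(b)** For $d\ge2$ and a unit vector $e$, with $\mathrm{II}$ the second fundamental form of $M$ at $p$,
$$\lim_{t\to0}\frac{\rho_{2,d}(0,te)}{\rho_2(0,te)}=1+\frac{|\mathrm{II}(e,e)|^2-2}{2d}.$$

Part (b) shows that the rate $1/d$ is optimal. It also answers the question in [BHR, §8] of how the short-range constant depends on the geometry of $M$.

### Method

The laws of the fields $F_d$ and $F$ are mutually singular, so Theorem 1 cannot come from comparing them directly. We split $K_d-K$ into a part that changes the Gaussian measure absolutely continuously and a very small remainder. The remainder is absorbed by a stability theorem: the law of the zero set is Hölder continuous in total variation. That theorem rests on interpolation at the zeros by the classical Bezoutian determinant.

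## 2. Preliminaries

A *field* is a centered $C^1$ Gaussian map into $\mathbb R^n$ with i.i.d. components. Its kernel is the covariance of one component. We write $Z(G)$ for the zero set of $G$ in $B_R$, and use $\mathrm{TV}_R(F_1,F_2)$ and $\mathsf h_R(F_1,F_2)$ for the distances between the laws of $Z(F_1)$ and $Z(F_2)$.

For $z\in\mathbb C^N$, put $z^2=\sum z_j^2$. In expressions $R^C$ and $T^C$, the exponent depends only on $n$. In asymptotic estimates we may assume that $d$ is large.

### The Kac–Rice formula

Let $F_1$ be a field with kernel $K_1$. Let $\mathbf x=(x_1,\dots,x_m)$ be such that the matrix $K_1[\mathbf x]=(K_1(x_i,x_j))$ is invertible. Put
$$p_1(\mathbf x)=\det(2\pi K_1[\mathbf x])^{-n/2},\qquad J_{\mathbf x}(G)=\prod_i|\det DG(x_i)|,$$
$$F_1^{\mathbf x}=F_1-\sum_{i,j}K_1(\cdot,x_i)\,(K_1[\mathbf x]^{-1})_{ij}\,F_1(x_j).\tag{1}$$
Thus $F_1^{\mathbf x}$ is $F_1$ conditioned to vanish on $\mathbf x$. For measurable $\Psi\ge0$ supported on such tuples,
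$$\mathbb E\sum_{\mathbf x\in Z(F_1)^m}\Psi(\mathbf x,F_1)=\int p_1(\mathbf x)\,\mathbb E\big[J_{\mathbf x}(F_1^{\mathbf x})\Psi(\mathbf x,F_1^{\mathbf x})\big]\,d\mathbf x.\tag{2}$$
For bounded continuous weights this is [AW, Theorem 6.4]. The almost sure absence of degenerate zeros for $C^1$ fields is proved in [AAL]. The general case follows because both sides are measures in $(\mathbf x,F_1)$. In particular, the $m$-point density is $p_1(\mathbf x)\,\mathbb EJ_{\mathbf x}(F_1^{\mathbf x})$.

### Absolutely continuous perturbations

The components of $F$ are the entire functions $\sum_\alpha a_{i\alpha}e_\alpha$, where $e_\alpha(z)=e^{-z^2/2}z^\alpha/\sqrt{\alpha!}$ and the $a_{i\alpha}$ are independent standard Gaussians.

Let $\mathcal H$ be the Hilbert space of entire functions on $\mathbb C^{2n}$ with
$$\|E\|^2=\pi^{-2n}\int|E(\zeta)|^2e^{-2|\operatorname{Im}\zeta|^2}d\zeta<\infty.$$
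Multiplication by $e^{\zeta^2/2}$ identifies $\mathcal H$ with the Fock space, so the functions $e_\alpha(z)e_\beta(w)$ form an orthonormal basis. Let $\mathcal S\subset\mathcal H$ consist of the elements $E=\sum A_{\alpha\beta}\,e_\alpha\otimes e_\beta$ with $A$ real and symmetric. For such $E$ put
$$Q_E=\tfrac12\sum_{i,\alpha,\beta}A_{\alpha\beta}(a_{i\alpha}a_{i\beta}-\delta_{\alpha\beta}).$$

**Lemma 3.** For $E\in\mathcal S$ we have $\|Q_E\|_4\le C\|E\|$. If $\|E\|\le1/2$, then $K+E$ is the kernel of a field $F_E$. Its law has a density $L_E$ with respect to that of $F$, and
$$\|L_E\|_2\le C,\qquad \|L_E-1-Q_E\|_2\le C\|E\|^2.$$

*Proof.* Diagonalize $A$. Its eigenvalues satisfy $\sum\lambda_j^2=\|E\|^2$. Then $Q_E=\frac12\sum_{i,j}\lambda_j(\xi_{ij}^2-1)$ with independent standard Gaussians $\xi_{ij}$, which gives the first bound.

The field $F_E$ is obtained by giving $\xi_{ij}$ variance $1+\lambda_j$. The product of the one-dimensional densities converges in $L^2$, and
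$$\mathbb EL_E^2=\prod_j(1-\lambda_j^2)^{-n/2},\qquad \mathbb E[L_EQ_E]=\mathbb EQ_E^2=\tfrac n2\|E\|^2.$$
Hence $\|L_E-1-Q_E\|_2^2=\mathbb EL_E^2-1-\frac n2\|E\|^2\le C\|E\|^4$. ∎

## 3. Stability of the zero process

For $T\ge R$, put $H=T^{n+2}$ and $\tau=T^{-n-1}H^{-2n}$. Write $\sigma_{\min}$ for the least singular value. Call $G\in C^1(B_R,\mathbb R^n)$ *good* if:

1. $\|DG\|\le H$, and $DG$ is $H$-Lipschitz;
2. $\max(|G|,\sigma_{\min}(DG))>\tau$ on $B_R$, and $|G|>\tau$ on $\partial B_R$;
3. $\#Z(G)\le T^a$ and $K[Z(G)]\ge T^{-a}I$.

**Lemma 4.** For a suitable $a=a(n)$, the field $F$ is good with probability at least $1-C/T$.

*Proof.* We may assume that $T$ is large.

*Condition 1.* Cauchy–Schwarz bounds the $i$-th component of $F(\zeta)$ by $e^{3|\zeta|^2/2}(\sum_\alpha2^{-|\alpha|}a_{i\alpha}^2)^{1/2}$. So $\sup_\zeta e^{-2|\zeta|^2}|F(u+\zeta)|$ has finite mean, which by stationarity does not depend on $u\in\mathbb R^n$. With probability at least $1-C/T$, this supremum is at most $T^{n+1}$ for all $u\in\mathbb Z^n\cap B_{R+n}$. Cauchy's estimates then give
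$$\|D^jF(x+\zeta)\|\le He^{3|\zeta|^2}\qquad(x\in B_R,\ \zeta\in\mathbb C^n,\ j\le2).\tag{3}$$
This implies condition 1. Assume (3) from now on.

*Condition 2.* This is a quantitative Bulinskaya argument. Suppose that $|F(x)|\le\tau$ and $|DF(x)v|\le\tau$ for some $(x,v)\in B_R\times S^{n-1}$. Then at some point $(x',v')$ of a fixed $\tau$-net, the standard Gaussian vector $(F(x'),DF(x')v')\in\mathbb R^{2n}$ has norm at most $CH\tau$. This has probability at most
$$CR^n\tau^{-(2n-1)}(H\tau)^{2n}\le C/T.$$
Similarly, the boundary condition fails with probability at most $C(R/\tau)^{n-1}(H\tau)^n\le C/T$.

*Condition 3.* This now follows deterministically. By Taylor's formula the points of $Z=Z(F)$ are $\tau/H$-separated, so $\#Z\le T^C$.

Take real numbers $(c_y)_{y\in Z}$ with $\max|c_y|=|c_z|=1$. Define the entire function
$$h(\zeta)=e^{-(3n+1)\zeta^2}\,\frac{\det\int_0^1DF(z+s\zeta)\,ds}{\det DF(z)}.$$
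The matrix in the numerator sends $\zeta$ to $F(z+\zeta)-F(z)$. Hence $h(y-z)=0$ for $y\in Z\setminus\{z\}$, while $h(0)=1$. By (3),
$$|h(u+iv)|\le(H/\tau)^ne^{-|u|^2+(6n+1)|v|^2}.$$
Shifting the contour in the Fourier integral gives $|\hat h(\xi)|\le T^Ce^{-\lambda|\xi|^2}$, where $\lambda=1/(24n+4)$.

Put $S(\xi)=\sum_yc_ye^{i\xi\cdot y}$. Fourier inversion, the bound $|S|\le\#Z$ and Hölder's inequality give
$$1=\Big|\sum_yc_yh(y-z)\Big|\le T^C\int|S|^{2\lambda}e^{-\lambda|\xi|^2}d\xi\le T^{C'}\Big(\int|S|^2e^{-|\xi|^2/2}d\xi\Big)^{\lambda}.$$
The last integral equals $(2\pi)^{n/2}\langle K[Z]c,c\rangle$. Since $|c|^2\le\#Z$, condition 3 follows. ∎

Let $\|X\|_{\psi_2}=\inf\{t>0:\mathbb Ee^{X^2/t^2}\le2\}$. For two fields define
$$W_R(F_1,F_2)=\inf\big\|\,\|F_1-F_2\|_{C^1(B_R)}\big\|_{\psi_2},$$
where the infimum is over all couplings. By gluing couplings, $W_R$ satisfies the triangle inequality.

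**Proposition 5 (stability).** There is $\gamma=\gamma(n)>0$ with the following property. If $F_1=F_E$ with $E\in\mathcal S$ and $\|E\|\le1/2$, and $F_2$ is any field on $B_R$, then
$$\mathrm{TV}_R(F_1,F_2)\le CR\,W_R(F_1,F_2)^\gamma.$$

*Proof.* Fix a coupling of cost at most $\delta$. Put $T=\delta^{-1/b}$, where $b=b(n)$ is large. It suffices to prove $\mathrm{TV}_R\le CT^{-1/2}$ when $T$ is large and $T\ge R$, since otherwise $CRT^{-1/2}\ge1$.

By Lemmas 3 and 4 and Cauchy–Schwarz, $F_1$ is good with probability at least $1-CT^{-1/2}$.

*Step 1: perturbing a good map.* Let $G_1$ be good. Suppose that $G_2$ vanishes on $Z(G_1)$ and that
$$\|G_1-G_2\|_{C^1}\le\eta:=\delta^{1/4}.$$
We claim that $Z(G_2)=Z(G_1)$. Put $r=\tau/(4H)$, and take $b$ large enough that $\eta\le\tau r/2$.

Let $G_2(y)=0$. Then $|G_1(y)|\le\eta$. By conditions 1 and 2, $B(y,r)\subset B_R$ and $\sigma_{\min}(DG_1(y))>\tau$. The map $x\mapsto x-DG_1(y)^{-1}G_1(x)$ is $\frac14$-Lipschitz on $B(y,r)$ and moves $y$ by at most $r/2$. So $G_1$ has a zero $z\in B(y,r)$, and by assumption $G_2(z)=0$.

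On this ball $\|DG_2-DG_1(y)\|\le\tau/4+\eta<\tau$, so $G_2$ is injective there. Thus $y=z$, proving the claim.

Moreover, if $\mathbf x$ enumerates $Z(G_1)$, then for large $b$,
$$J_{\mathbf x}(G_2)\ge(1-\eta/\tau)^{nT^a}J_{\mathbf x}(G_1)\ge(1-1/T)J_{\mathbf x}(G_1).$$

*Step 2: conditioning.* Call $\mathbf x\in B_R^m$ *admissible* if $m\le T^a$ and $K[\mathbf x]\ge T^{-a}I$.

As quadratic forms, $K/2\le K_1\le3K/2$. In particular $F_1$ and $DF_1$ have bounded variances. The coupling therefore gives
$$|K_1-K_2|+|\nabla_x(K_1-K_2)|\le C\delta.$$
For admissible $\mathbf x$, it follows that both matrices $K_i[\mathbf x]^{-1}$ have norm at most $4T^a$, and that they differ by at most $T^C\delta$. For large $b$, using (1), we obtain
$$p_2(\mathbf x)\ge(1-1/T)p_1(\mathbf x),\qquad \big\|\,\|F_1^{\mathbf x}-F_2^{\mathbf x}\|_{C^1}\big\|_{\psi_2}\le T^C\delta\le\delta^{1/2}.$$
So the exceptional event $\|F_1^{\mathbf x}-F_2^{\mathbf x}\|_{C^1}>\eta$ has probability at most $2\exp(-\delta^{-1/2})$.

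*Step 3: comparing the laws.* Let $\mathcal A$ be a measurable set of configurations. Let $\mathcal A_m$ be the set of admissible $m$-tuples whose underlying set $\{\mathbf x\}$ lies in $\mathcal A$. By (2),
$$\mathbb P\big(Z(F_1)\in\mathcal A,\ F_1\text{ good}\big)=\sum_{m\ge0}\frac1{m!}\int_{\mathcal A_m}p_1\,\mathbb E\big[J_{\mathbf x}(F_1^{\mathbf x});\ F_1^{\mathbf x}\text{ good},\ Z(F_1^{\mathbf x})=\{\mathbf x\}\big]d\mathbf x,$$
$$\mathbb P\big(Z(F_2)\in\mathcal A\big)\ge\sum_{m\ge0}\frac1{m!}\int_{\mathcal A_m}p_2\,\mathbb E\big[J_{\mathbf x}(F_2^{\mathbf x});\ Z(F_2^{\mathbf x})=\{\mathbf x\}\big]d\mathbf x.$$
In the first sum, $p_1J_{\mathbf x}\le T^{Cm}$. The exceptional events therefore contribute at most
$$2\exp\big(T^C|B_R|-\delta^{-1/2}\big)\le1/T$$
for large $b$. Off these events, Step 1 applies with $G_i=F_i^{\mathbf x}$. Hence
$$\mathbb P(Z(F_2)\in\mathcal A)\ge(1-1/T)^2\,\mathbb P(Z(F_1)\in\mathcal A)-CT^{-1/2}.$$
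Since $\mathcal A$ is arbitrary, this proves the proposition with $\gamma=1/(2b)$. ∎

We need two ways to bound $W_R$. The first is a simple coupling in the spirit of [BM, DNPR]. Write $|D|_R=\|D\|_{C^{4n+4}(B_{R+1}\times B_{R+1})}$.

**Lemma 6.** (i) If $F_1,F_2$ have smooth kernels, then $W_R(F_1,F_2)\le R^C|K_1-K_2|_R^{1/2}$.

(ii) Let $\Phi,\tilde\Phi$ be $C^1$ charts at $p$, possibly of different submanifolds, with fields $F_d,\tilde F_d$. Put $\omega=\sup_{|w|\le R/\sqrt d}\|D\Phi-D\tilde\Phi\|$. If $R\omega\le1$, then $W_R(F_d,\tilde F_d)\le CR^{n+1}\omega$.

*Proof.* (i) Multiply $K_2-K_1$ by $\chi(x)\chi(y)$, where $\chi$ is a smooth cutoff equal to $1$ on $B_R$ and supported in $B_{R+1}$. Expand in real trigonometric functions $\phi_j$, $j\in\mathbb Z^n$, of period $4R$. By symmetry, on $B_R\times B_R$,
$$K_2-K_1=\tfrac14\sum_{j,l}c_{jl}\big[(\phi_j+\phi_l)^{\otimes2}-(\phi_j-\phi_l)^{\otimes2}\big],\qquad |c_{jl}|\le\frac{R^C|K_1-K_2|_R}{(1+|j|+|l|)^{4n+4}}.$$
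Sorting the terms by sign writes $K_2-K_1$ as the difference of the kernels of two Gaussian series $G_+$ and $G_-$. They satisfy
$$\big\|\,\|G_\pm\|_{C^1}\big\|_{\psi_2}\le C\sum_{j,l}|c_{jl}|^{1/2}(1+|j|+|l|)\le R^C|K_1-K_2|_R^{1/2}.$$
The independent sums $F_1+G_+$ and $F_2+G_-$ have the same law. The triangle inequality gives (i).

(ii) Put $u(X)=X/\sqrt{X^2}$ and $\mathcal P=P\circ u$. On a complex ball of radius $4$ centered on $\sqrt d\,S^k$,
$$\mathbb E|\mathcal P_1(X)|^2=\big(1-\tfrac12(u(X)-u(\bar X))^2\big)^d=(1+O(1/d))^d\le C.$$
By Cauchy's formula and Minkowski's inequality, the $C^2$ norm of $\mathcal P$ on the concentric ball of radius $2$ has bounded $\psi_2$ norm.

The fields $F_d$ and $\tilde F_d$ are the compositions of $\mathcal P$ with $\sqrt d\,\Phi(\cdot/\sqrt d)$ and $\sqrt d\,\tilde\Phi(\cdot/\sqrt d)$. These two maps have bounded derivatives and differ by at most $R\omega$ in $C^1(B_R)$. The $1$-neighborhood of the image of the first is covered by $CR^n$ of the above balls of radius $2$. The chain rule gives (ii). ∎

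## 4. The upper bounds

For a smooth chart, $\Phi(a)\cdot\Phi(b)=1-\frac12(\Phi(a)-\Phi(b))^2$. The function $\log\big(\Phi(u+v/2)\cdot\Phi(u-v/2)\big)$ is therefore even in $v$ and equals $-\frac12g_u(v,v)+O(|v|^4)$. Thus, with $t=z-w$,
$$K_d(z,w)=e^{-t^2/2}e^{\vartheta},\qquad \vartheta=-\tfrac12\big(g_{(z+w)/(2\sqrt d)}-I\big)(t,t)+O(|t|^4/d).\tag{4}$$
If $\Phi$ is analytic, this also holds for complex $z,w$ with $|z|,|w|\le c\sqrt d$.

**Proof of Theorem 1(d).** Let $\tilde\Phi$ be the first-order Taylor polynomial of $\Phi$, divided by its norm. This is an analytic chart with metric $I+O(|w|^2)$. By (4) and Cauchy's estimates, $|\tilde K_d-K|_R\le CR^4/d$ for $R\le d^{1/4}$. If also $R\omega\le1$, Lemma 6 gives
$$W_R(F_d,F)\le CR^C(d^{-1/2}+\omega).$$
In the $C^1$ case, $\omega\to0$ for fixed $R$. In the $C^2$ case, $\omega\le CR/\sqrt d$. Apply Proposition 5 with $E=0$. ∎

We prove (a) and (c) together. Define
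$$\beta(\Lambda)=\frac{(\Lambda(R+\Lambda))^{2+n/2}}d\ \ \text{in case (a)},\qquad \beta(\Lambda)=\frac{\Lambda^{4+n/2}(R+\Lambda)^{n/2}}d\ \ \text{in case (c)}.$$
In case (a) we may assume $R\le d^{2/5}$, since otherwise the bound is trivial.

**Lemma 7.** Suppose that $\Phi$ is analytic, and fix $A$. For large $d$ and $1\le\Lambda\le2A\sqrt{\log d}$, there is $E_\Lambda\in\mathcal S$ with
$$\|E_\Lambda\|\le C\beta(\Lambda),\qquad |K_d-K-E_\Lambda|_R\le C\beta(\Lambda)e^{-\Lambda^2/4}.$$

*Proof.* Let
$$\Omega=\{(z,w):\ |\operatorname{Re}z|,|\operatorname{Re}w|<R+1+\Lambda,\ \ |\operatorname{Im}z|,|\operatorname{Im}w|<\Lambda\}.$$
On $\Omega$, formula (4) gives
$$|\vartheta|\le C(R+\Lambda)^2\frac{|\operatorname{Re}t|^2+\Lambda^2}d\ \ \text{in case (a)},\qquad |\vartheta|\le C\frac{|\operatorname{Re}t|^4+\Lambda^4}d\ \ \text{in case (c)}.$$
In both cases $|\vartheta|\le1+|\operatorname{Re}t|^2/8$, provided $c_0$ is small. We also have the identity
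$$|e^{-t^2/2}|^2\,e^{-2|\operatorname{Im}z|^2-2|\operatorname{Im}w|^2}=e^{-|\operatorname{Re}t|^2-|\operatorname{Im}(z+w)|^2}.$$
The remaining variables, $\operatorname{Re}(z+w)$ and $\operatorname{Im}t$, range over a set of volume at most $C(R+\Lambda)^n\Lambda^n$. Using $|e^\vartheta-1|\le|\vartheta|e^{|\vartheta|}$, we find that $D=\mathbf 1_\Omega(K_d-K)$ satisfies $\|D\|\le C\beta(\Lambda)$ in the weighted $L^2$ norm defining $\mathcal H$.

Let $E_\Lambda$ be the orthogonal projection of $D$ onto $\mathcal H$. The projection commutes with conjugation and with exchanging $z$ and $w$, so $E_\Lambda\in\mathcal S$. Both $E_\Lambda$ and $r=D-E_\Lambda$ have norm at most $\|D\|$.

Fix a real point $x\in B_{R+1}\times B_{R+1}$, and put $u(\zeta)=e^{\zeta^2/2}r(x+\zeta)$. This function is holomorphic for $|\zeta|<\Lambda$, and $\int|u|^2e^{-|\zeta|^2}=\pi^{2n}\|r\|^2$. Since $r\perp\mathcal H$ and $\mathcal H$ is invariant under real translations,
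$$\int u(\zeta)\,\bar\zeta^\alpha e^{-|\zeta|^2}d\zeta=0\quad\text{for all }\alpha.$$
The part of this integral over $|\zeta|<\Lambda$ equals
$$\frac{\partial^\alpha u(0)}{\alpha!}\int_{|\zeta|<\Lambda}|\zeta^\alpha|^2e^{-|\zeta|^2}d\zeta.$$
By Cauchy–Schwarz, the rest is at most $C_\alpha\|r\|e^{-\Lambda^2/4}$. Hence $|\partial^\alpha r(x)|\le C_\alpha'\|r\|e^{-\Lambda^2/4}$ for every $\alpha$. ∎

The next lemma removes what would otherwise be a loss of a power of $\log d$. Put $Y_E=\mathbb E[Q_E\mid Z(F)]$. This is linear in $E$.

**Lemma 8.** There is $\theta=\theta(n)\in(0,1)$ such that for all $E\in\mathcal S$,
$$\|Y_E\|_2\le R^C\|E\|^{1-\theta}|E|_R^{\theta}.$$

*Proof.* By homogeneity, take $\|E\|=1$. Put $\sigma=|E|_R$. Since $\|Y_E\|_4\le C$, we may assume $\sigma\le1$.

For $0<t\le1/2$, the law of $Z(F_{tE})$ has density $\mathbb E[L_{tE}\mid Z(F)]$ with respect to that of $Z(F)$. Lemma 3, Proposition 5 and Lemma 6(i) give
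$$t\|Y_E\|_1\le2\,\mathrm{TV}_R(F_{tE},F)+Ct^2\le R^C\sigma^{\gamma/2}+Ct^2.$$
Take $t=\sigma^{\gamma/4}/2$, and use $\|Y_E\|_2\le\|Y_E\|_1^{1/3}\|Y_E\|_4^{2/3}$. ∎

**Proof of Theorem 1(a) and (c).** We first reduce (a) to an analytic chart. Let $\tilde\Phi$ be the Taylor polynomial of $\Phi$ of degree $q\ge2$, divided by its norm. Its metric is again $I+O(|w|^2)$. In Lemma 6(ii),
$$\omega\le C(R/\sqrt d)^q\le Cd^{-q/10}.$$
So $W_R(F_d,\tilde F_d)$ is smaller than any prescribed negative power of $d$ if $q$ is large. In case (c), take $\tilde\Phi=\Phi$.

Let $A$ be a large constant. Put $\Lambda_j=2^jA\sqrt{\log R}$, and let $J$ be the first index with $\Lambda_J\ge A\sqrt{\log d}$. Let $\beta_j=\beta(\Lambda_j)$, and let $E_j=E_{\Lambda_j}$ be given by Lemma 7 for $\tilde\Phi$. We must show $\mathsf h_R\le C\beta_0$, so we may assume that $\beta_0$ is small.

We have $\beta_j\le C^j\beta_0$ and $\beta_0\ge1/d$. If $R\ge d^{1/(2n+8)}$, then $J$ is bounded. Otherwise $\beta_J\le Cd^{-2/3}$. In either case
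$$\|E_J\|\le1/2,\qquad \|E_J\|^2\le C\beta_0.$$

Lemmas 6 and 7 give
$$W_R(F_d,F_{E_J})\le CR^C\big(d^{-q/10}+d^{-A^2/8}\big).$$
For large $q$ and $A$, Proposition 5 yields $\mathrm{TV}_R(F_d,F_{E_J})\le Cd^{-2}$. Therefore
$$\mathsf h_R(F_d,F_{E_J})\le C/d\le C\beta_0.$$

Next, since $|\sqrt x-1|\le|x-1|$, Lemma 3 gives
$$\mathsf h_R(F_{E_J},F)\le\big\|\mathbb E[L_{E_J}-1\mid Z(F)]\big\|_2\le\|Y_{E_J}\|_2+C\beta_0.$$
By Lemma 7,
$$\|E_{j+1}-E_j\|\le C\beta_{j+1},\qquad |E_{j+1}-E_j|_R\le C\beta_{j+1}e^{-\Lambda_j^2/4}.$$
Apply Lemma 3 to $E_0$ and Lemma 8 to these increments. For $A$ large,
$$\|Y_{E_J}\|_2\le C\beta_0+C\sum_{j<J}\beta_{j+1}R^{\,C-\theta A^24^{j-1}}\le C\beta_0.$$
The triangle inequality for $\mathsf h_R$ completes the proof. ∎

## 5. Correlation functions

Fix distinct points $x_1,\dots,x_m$. Let $V_0$ be the span of the evaluation functionals at these points. Let $V_i$ be the span of $V_0$ and the first partial derivatives at $x_i$. A kernel $K_1$ defines a covariance form on $\sum V_i$, with seminorm $\|\cdot\|_{K_1}$. This form determines the $m$-point density at $\mathbf x$.

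**Lemma 9.** Suppose that $K_1$ is positive definite on each $V_i$, and that
$$|(K_2-K_1)(\ell,\ell')|\le\epsilon\|\ell\|_{K_1}\|\ell'\|_{K_1}\qquad(\ell\in V_i,\ \ell'\in V_j,\ 1\le i,j\le m).$$
If $\epsilon\le\epsilon_0(m,n)$, the ratio of the two densities at $\mathbf x$ is $1+O_{m,n}(\epsilon)$.

*Proof.* Let $\Sigma$ be a positive semidefinite $mn\times mn$ matrix whose $n\times n$ diagonal blocks are the identity. Put
$$\Theta(\Sigma)=\mathbb E\prod_i|\det\xi^i|,$$
where the $n\times mn$ matrix $(\xi^1,\dots,\xi^m)$ has independent $N(0,\Sigma)$ rows. Jensen's inequality gives $\Theta\ge\exp(m\,\mathbb E\log|\det\xi^1|)>0$, uniformly in $\Sigma$.

The function $\Theta$ is also Lipschitz, even at singular $\Sigma$. To see this, replace $|\det|$ by $(\det^2+\iota)^{1/2}$ with $0<\iota\le1$, and differentiate along a segment of covariances using Gaussian integration by parts. The diagonal blocks are constant, so only mixed derivatives in two different matrices $\xi^i,\xi^j$ occur. These are bounded by a polynomial independent of $\iota$. Now let $\iota\to0$.

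Choose $K_1$-orthonormal bases of $V_0$ and of its orthogonal complement in each $V_i$. The covariances of all these functionals under $K_1$ and $K_2$ differ by at most $\epsilon$. Let $\Gamma=I+O(\epsilon)$ be the $K_2$-covariance of the basis of $V_0$. Let $\Sigma$ and $\Sigma'=\Sigma+O(\epsilon)$ be the covariances of the other functionals, conditioned on $V_0$, under $K_1$ and $K_2$. Put $\hat\Sigma_{ij}=(\Sigma'_{ii})^{-1/2}\Sigma'_{ij}(\Sigma'_{jj})^{-1/2}$, so that $\hat\Sigma=\Sigma+O(\epsilon)$.

The change-of-basis determinants are the same for both kernels. The ratio of the densities is therefore
$$(\det\Gamma)^{-n/2}\prod_i(\det\Sigma'_{ii})^{1/2}\,\frac{\Theta(\hat\Sigma)}{\Theta(\Sigma)}=1+O(\epsilon).\qquad∎$$

Fix a closed ball $B$, and write $\|D\|_{j,j}=\max_{|\alpha|,|\beta|\le j}\sup_{B\times B}|\partial_x^\alpha\partial_y^\beta D|$.

**Corollary 10.** If $\epsilon=\|K_2-K\|_{m,m}$ is small, the $m$-point density for $K_2$ is $(1+O(\epsilon))\rho_m$, uniformly over all tuples of distinct points in $B$. On a compact set of such tuples, the same holds with $\epsilon=\|K_2-K\|_{1,1}$.

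*Proof.* We use Kergin interpolation, following [GS, AL]. Given $m+1$ nodes in $B$, with repetitions allowed, it assigns to $u\in C^m(B)$ a polynomial of degree at most $m$. This polynomial matches $u$ at every node and matches $\nabla u$ at a repeated node. Its coefficients are at most $C\|u\|_{C^m(B)}$, uniformly in the nodes.

Interpolate $e^{|x|^2/2}u$ at $(x_1,\dots,x_m,x_i)$. For $\ell\in V_i$ this gives
$$|\ell(u)|\le C\|u\|_{C^m}\sum_{|\alpha|\le m}|\ell(e_\alpha)|\le C\|u\|_{C^m}\|\ell\|_K,$$
because $\|\ell\|_K^2=\sum_\alpha\ell(e_\alpha)^2$. In particular, $K$ is positive definite on $V_i$. On a compact set of tuples of distinct points, compactness then gives the same bound with $\|u\|_{C^1}$.

Apply the appropriate bound in each variable of $K_2-K$, and use Lemma 9. ∎

**Proof of Theorem 2.** Multiplying a field by a positive deterministic function does not change its zeros. So we may replace each component of $F_d$ by a copy of $f(x)=P_1(1,x/\sqrt d,\psi(x/\sqrt d))$. Its kernel is
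$$\Big(1+\frac{x\cdot y}d+\frac{\psi_d(x)\cdot\psi_d(y)}{d^2}\Big)^d,\qquad \psi_d(x)=d\,\psi(x/\sqrt d).$$
If $\psi\in C^j$ with $j\ge2$, then $\psi_d$ is bounded in $C^j(B)$. The kernel is then $e^{x\cdot y}+O(1/d)$ in the norm $\|\cdot\|_{j,j}$. Multiplying $f$ by $e^{-|x|^2/2}$ and applying Corollary 10 proves (a).

For (b), the monomial expansion of $P_1$ shows that $f(0)$, the $\partial_jf(0)$, and $\partial_e^2f(0)$ are independent. All are standard except the last, whose variance is
$$v=2(1-1/d)+|D^2\psi(0)(e,e)|^2/d.$$
Here $D^2\psi(0)=\mathrm{II}$.

Put $\Delta_t=(f(te)-f(0))/t$ and condition on $f(0)=\Delta_t=0$. The covariance of this pair tends to $I$ as $t\downarrow0$. By Taylor's formula,
$$\frac{\partial_ef(0)-\Delta_t}t\to-\tfrac12\partial_e^2f(0),\qquad \frac{\partial_ef(te)-\Delta_t}t\to\tfrac12\partial_e^2f(0).$$
A standard Gaussian $n\times n$ matrix has $\mathbb E\det^2=n!$. The Kac–Rice formula therefore gives
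$$\rho_{2,d}(0,te)\sim(2\pi)^{-n}\,\frac{n!\,v}4\,t^{2-n}.$$
For the kernel $e^{x\cdot y}$, the same calculation applies with $v=2$. This proves (b). ∎

## 6. The lower bound

We prove Theorem 1(b) with a statistic that counts pairs of zeros. Counting single zeros would not detect curvature in a volume-preserving chart.

Write $g(w)=I+G(w)+O(|w|^{\kappa+1})$, where $G\not\equiv0$ is homogeneous of degree $\kappa\in\{1,2\}$. Put
$$\varepsilon=(R/\sqrt d)^\kappa\ge R^2/d.$$
Write $\rho_2(x,y)=\varrho(|x-y|)$. The function $\varrho$ is smooth on $(0,\infty)$, because the $1$-jets of $F$ at two distinct points are jointly nondegenerate.

*Step 1: $\varrho$ is not a constant times a power.* Take two points at distance $s$, put $r=e^{-s^2/2}$, and condition $F$ to vanish at both. The transverse derivatives at the two points have variance $1$ and correlation $r$. The longitudinal derivatives have variance $v$ and correlation $\omega$, where
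$$v=1-\frac{s^2r^2}{1-r^2},\qquad v\omega=r-\frac{s^2r}{1-r^2}.$$
Thus
$$\varrho(s)=(2\pi)^{-n}(1-r^2)^{-n/2}\,v\,\mathbb E|\det\xi\det\xi'|.$$
Here $\xi,\xi'$ are standard Gaussian matrices whose corresponding entries have correlation $\omega$ in the last column and $r$ elsewhere. In particular, $\varrho(s)\to\rho_1^2$ as $s\to\infty$.

Expand $|\det|$ in Hermite polynomials and apply Mehler's formula. Every term is nonnegative, because $r>0$ and $|\det|$ is even in the last column $\xi_n$. By homogeneity in that column,
$$\mathbb E\big[|\det\xi|\,(|\xi_n|^2-n)\big]=\mathbb E|\det\xi|>0,$$
so the term $\omega^2$ has a positive coefficient. Hence $\varrho(s)\ge\rho_1^2\,v\,(1+c\omega^2)$.

Since $\omega^2\sim s^4r^2$ and $1-v\sim s^2r^2$, we get $\varrho(s)>\rho_1^2$ for large $s$. So $\varrho$ is nonconstant and has a finite positive limit, which proves the claim.

*Step 2: the statistic.* Choose $|w_0|<1/2$ with $G_0=G(w_0)\ne0$. For a constant metric $\bar g$, the kernel $e^{-\bar g(t,t)/2}$, where $t=x-y$, has pair density $\det\bar g\cdot\varrho(\sqrt{\bar g(t,t)})$. Its derivative at $\bar g=I$ in the direction $G_0$ is
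$$(\operatorname{tr}G_0)\,\varrho(|t|)+\frac{G_0(t,t)}{2|t|}\varrho'(|t|).$$
By Step 1, this does not vanish identically along any ray on which $G_0(t,t)\ne0$. So there are disjoint closed balls $U,V$ such that
$$\mathcal M(\bar g)=\int_{U\times V}\det\bar g\cdot\varrho\big(\sqrt{\bar g(x-y,x-y)}\big)\,dx\,dy$$
satisfies $D\mathcal M(I)G_0\ne0$.

Choose a ball $B'\subset B_{1/2}$ about $w_0$ on which $D\mathcal M(I)G(w)$ has constant sign and is bounded away from zero. Let $L$ be a large constant, and let $N(\cdot)$ count zeros. Define
$$X_a=N(a+U)\,N(a+V),\qquad S=\sum_{a\in L\mathbb Z^n\cap RB'}X_a.$$
For $R\ge R_0$, the statistic $S$ depends only on the zeros in $B_R$.

*Step 3: the means.* By (4) and its derivatives, for $a\in B_{R/2}$ and $x,y$ in a fixed ball,
$$K_d(a+x,a+y)=\exp\big(-\tfrac12g_{a/\sqrt d}(x-y,x-y)\big)+O(\varepsilon/R)\tag{5}$$
in each fixed $C^j$ norm. Write $\mathbb E_d$ for expectation under $F_d$. Lemma 9 gives $\mathbb E_dX_a=\mathcal M(g_{a/\sqrt d})+O(\varepsilon/R)$. Therefore
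$$\mathbb E_dX_a-\mathbb EX_a=\varepsilon\Big(D\mathcal M(I)G(a/R)+O\big(R/\sqrt d+1/R\big)\Big).$$
For small $c_0$ and large $R_0$, it follows that
$$\Delta:=|\mathbb E_dS-\mathbb ES|\ge c\,\varepsilon R^n\ge cR^{n+2}/d.$$

*Step 4: the variances.* The number of zeros of $F$ in a ball has finite moments of all orders [GS, Theorem 1.1]. By (5) and Corollary 10 for $m\le4$, we get $\mathbb E_dX_a^2\le C$.

For small $c_0$, formula (4) shows that covariances between the $1$-jets of $F_d$ at $x,y\in B_R$ are $O(e^{-c|x-y|^2})$. By (5), the $1$-jets at a point of $a+U$ and a point of $a+V$ are uniformly jointly nondegenerate.

For $a\ne b$, apply Lemma 9 to four points, one in each of $a+U$, $a+V$, $b+U$ and $b+V$. Take as reference the covariance form in which the pair near $a$ is independent of the pair near $b$. If $L$ is large, integration over the four balls gives
$$|\operatorname{Cov}_d(X_a,X_b)|\le Ce^{-c|a-b|^2}.$$
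Hence $\operatorname{Var}_dS\le CR^n$. The same argument gives $\operatorname{Var}S\le CR^n$.

*Step 5: conclusion.* Chebyshev's inequality, applied at the midpoint of the two means, gives
$$\mathrm{TV}_R\ge1-CR^n/\Delta^2\ge1-Cd^2/R^{n+4}.$$
Cauchy–Schwarz gives
$$\Delta\le\mathsf h_R\Big(2\int(S-\mathbb ES)^2\,d(\mu+\nu)\Big)^{1/2}\le C\,\mathsf h_R\,(R^{n/2}+\Delta).$$
Thus $\mathsf h_R\ge c\min(1,R^{(n+4)/2}/d)$. This completes the proof of Theorem 1. ∎
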